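# Full symbols and iterated regularity for Lagrangian distributions on non-compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coriasco, Doll and Schulz proved a principal symbol exact sequence for classical Lagrangian distributions on asymptotically Euclidean manifolds. We strengthen it to an explicit isomorphism to all orders, with independent orders at the two boundary faces, and we characterize their distributions without phase functions. Both results follow from a symbol theorem that needs no smoothness at infinity, of either the amplitude or the Lagrangian. It holds on every manifold of bounded geometry with a slowly varying frequency scale.

## 1. Known results and what is new

Let $X$ be a compact $d$-manifold with boundary. Let $W$ be its compactified scattering cotangent bundle, with boundary defining functions $\rho$ (base infinity) and $\sigma$ (fibre infinity). An *sc-Lagrangian* $\Lambda\subset\partial W$ consists of a Legendrian in each face, the two meeting cleanly in the corner. We take $\Lambda$ compact and embedded.

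Coriasco, Doll and Schulz [CDS], building on [CS], define $I^{m_e,m_\psi}(X,\Lambda)$ by oscillatory integrals with classical phases and amplitudes. Their main theorem is the exactness of
$$0\to I^{m_e-1,m_\psi-1}(X,\Lambda)\to I^{m_e,m_\psi}(X,\Lambda)\to C^\infty(\Lambda;M_\Lambda\otimes\Omega^{1/2})\to0. \tag{1}$$
To my knowledge, this is the best available symbol theorem for general Lagrangians reaching the corner of $W$. Related results are:

- Conic Lagrangians, including the characterization by iterated regularity, are treated in [Hö, §25.1]. Legendrians at base infinity that avoid the corner are treated in [MZ].
- The semiclassical theory is in [Du, VN, Al, GUW]. Linear Lagrangians with Shubin amplitudes are characterized by wave packets in [CSW].
- Fourier integral operators on various non-compact spaces are studied in [Bo, CT, ES, LV]. Contini [Co] parametrizes scattering canonical transformations. Hassell and Jia [HJ] prove principal symbol sequences in the different, 1-cusp, geometry.

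This paper improves (1) in five ways.

1. One explicit map gives the symbol to **all orders**, separately at each face.
2. The distributions are **characterized intrinsically**, including at the corner.
3. Amplitudes and Lagrangians need **not be classical**, and weights need not be powers.
4. The base may be **any manifold of bounded geometry**. This includes manifolds with corners, and scattering kernels on $X\times X$, which [CDS, §5.3] explicitly leaves out.
5. The principal symbol is **canonical** and obeys a **transport formula**.

Several ideas are borrowed. The setting is the isotropic case of Hintz's scaled bounded geometry [Hi]. The local normal form follows [Hö, §25.1] and [Al]. Testing against oscillatory functions follows [Du], and the test functions are the wave packets of [CF]. We do not treat anisotropic scalings or the composition of canonical relations.

## 2. Statements

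### Setting

Let $(M,g)$ be a Riemannian $d$-manifold of bounded geometry: the injectivity radius is positive, and the curvature is bounded with all covariant derivatives. Let $\mu\ge1$ be smooth with $|\nabla^k\mu|\le C_k\mu$. On $T^*M$ put
$$\lambda=(\mu^2+|\xi|_g^2)^{1/2},\qquad \alpha=\xi\cdot dx,\qquad \omega=d\alpha .$$
All distributions are half-densities.

**Cells.** For $p=(x_p,\xi_p)\in T^*M$, take normal coordinates $x$ centred at $x_p$, and put $h=h_p=1/\lambda(p)$ and $\zeta=h\xi$. The *cell* $Q_p(r)$ is $\{|x|<r,\ |\zeta-\zeta_p|<r\}$. Fix $r_0<1/4$ so small that these coordinates exist and $\frac12\le h\lambda\le2$ on $Q_p(4r_0)$. Fix a radial cutoff $\chi(x)$ supported in $|x|<3r_0$ and equal to $1$ for $|x|\le2r_0$.

Throughout, $f=O(c_p)$ means that $f/c_p$ and **each of its derivatives** in cell coordinates are bounded uniformly in $p$. "Bounded" means $O(1)$. Coordinate changes between intersecting cells are bounded. Let $S^m$ be the space of functions on $T^*M$ that are $O(\lambda^m)$.

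**Operators.** An operator $A$ belongs to $\Psi^m$ if:

- its kernel is supported at bounded distance from the diagonal, and is $O(\mu^{-\infty})$ at distance at least $r_0$ from it;
- in normal charts, $\chi A\chi$ has a Weyl symbol with $|\partial_x^\beta\partial_\xi^\gamma a|\le C_{\beta\gamma}(\mu(0)+|\xi|)^{m-|\gamma|}$, uniformly.

The local Weyl symbols patch to an element $a\in S^m/S^{m-2}$.

**Weights and Besov spaces.** A *weight* is a function $w>0$ on $T^*M$ such that, for some $C,N$,
$$w(p)\le Cw(q)\Big(\frac{\lambda(p)}{\lambda(q)}+\frac{\lambda(q)}{\lambda(p)}\Big)^N\quad\text{if }\operatorname{dist}(x_p,x_q)\le1 .$$
Let $B(w)$ consist of the distributions $u$ such that, in the chart at each $p$,
$$\|\widehat{\chi u}\|_{L^2(|\xi-\xi_p|\le\lambda(p)/2)}\le Cw(p).$$
Put $\mathcal R(w)=\bigcap_NB(w\lambda^{-N})$. Since $\max(\mu,|\xi|)\le\lambda\le\mu\langle\xi\rangle$, this is the space of smooth $u$ that are $O(w(x,0)\mu^{-\infty})$.

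**Lagrangians.** A closed set $L\subset T^*M$ is *admissible* if, for some $r>0$ and all $p\in L$ with $\lambda(p)$ large:

- **(L1)** $L\cap Q_p(r)=\{f_p=0\}$, where $f_p:Q_p(r)\to\mathbb R^d$ is bounded and $df_p(p)$ has a uniformly bounded right inverse;
- **(L2)** $\omega|_L=O(1)$, in the uniform charts of $L$ provided by (L1).

Condition (L2) holds if $L$ is Lagrangian. In general it says that $(d\zeta\wedge dx)|_L=O(h)$. Define
$$\mathcal M=\{A\in\Psi^1: a|_L=O(1)\},$$
$$I(L,w)=\{u: A_1\cdots A_nu\in B(w)\text{ for all }n\ge0,\ A_i\in\mathcal M\}.$$

**Symbols.** Let $\Sigma(L,w)$ be the space of germs at $\lambda=\infty$ of smooth functions $\tau$ on $L$ whose covariant derivatives of every order, for the connection $d-i\alpha$, are at most a constant times $w$. If $S$ is real and $dS-\alpha|_L=O(1)$ in a cell, the condition there reads $e^{-iS}\tau=O(w)$.

The *full symbol* of $u$ is the function of $q\in L$ given by
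$$Tu(q)=\Big(\frac{\lambda(q)}{2\pi}\Big)^{d/2}\Big\langle u,\ \chi(x)\,e^{-i\xi_q\cdot x-\lambda(q)|x|^2/2}\,|dx|^{1/2}\Big\rangle, \tag{2}$$
in normal coordinates at $x_q$.

Let $\mathcal N=\mathsf M\otimes\Omega^{1/2}_L$, where $\mathsf M$ is the flat Maslov bundle (see §6). The space $\Sigma(L,w;\mathcal N)$ is defined using flat unit frames of $\mathsf M$ and coordinate half-densities.

**Theorem A.** *Let $L$ be admissible and let $w$ be a weight.*

**(a)** *A distribution lies in $I(L,w)$ if and only if it is, modulo $\mathcal R(w)$, a sum of uniformly non-degenerate oscillatory integrals of size $w$, in the sense of Proposition 6.*

**(b)** *$T$ maps $I(L,w)$ to $\Sigma(L,w)$ and induces isomorphisms*
$$\frac{I(L,w)}{\mathcal R(w)}\cong\frac{\Sigma(L,w)}{\bigcap_N\Sigma(L,w\lambda^{-N})},\qquad \frac{I(L,w)}{I(L,w')}\cong\frac{\Sigma(L,w)}{\Sigma(L,w')}.$$
*Here $w'$ is any weight with $w\lambda^{-N}\lesssim w'\lesssim w$ for some $N$.*

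**(c)** *There is an exact sequence*
$$0\to I(L,w/\lambda)\to I(L,w)\xrightarrow{\ j\ }\Sigma(L,w;\mathcal N)/\Sigma(L,w/\lambda;\mathcal N)\to0 .$$
*It is unchanged if $(g,\mu)$ is replaced by a pair with comparable $\mu$ and boundedly equivalent normal charts.*

**(d)** *Let $A\in\Psi^m$ and $u\in I(L,w)$. Then $Au\in I(L,w\lambda^m)$ and $j(Au)=a\,j(u)$. If $a|_L=O(\lambda^{m-1})$, then $Au\in I(L,w\lambda^{m-1})$, and at that order*
$$j(Au)=\tfrac1i\mathcal L_{V_a}\,j(u)+a\,j(u).$$
*Here $V_a$ is the Hamilton field of $a$, which is tangent to $L$ modulo $O(\lambda^{m-2})$, and $\mathcal L$ is the Lie derivative twisted by $d-i\alpha$.*

### The scattering case

Take $M=X^\circ$ and $\mu=1/\rho$, with $g=(d\rho/\rho)^2+g_{\partial X}$ near $\partial X$. Taking $\sigma=(1+|\rho\xi|_g^2)^{-1/2}$ gives $\lambda=1/(\rho\sigma)$.

Now "bounded" means bounded under all products of vector fields tangent to $\partial W$. Rescaling Euclidean coordinates on dyadic annuli shows that $\Psi^m$ is the scattering class $\Psi^{m,m}_{\rm sc}$, modulo kernels in $\dot C^\infty(X\times X)$. The dot denotes infinite-order vanishing at the boundary.

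A submanifold is *neat* if it is transversal to all boundary strata and its boundary is its intersection with the ambient boundary. Let $\bar L$ be any neat $d$-dimensional submanifold, defined near $\partial W$, with boundary $\Lambda$. One exists by §7. Let $L$ be its interior, and let $C^\infty(\bar L)$ denote germs along $\Lambda$.

**Theorem B.** *The submanifold $L$ is admissible. There is a real $S\in\lambda C^\infty(\bar L)$ such that the following holds for all $m_e,m_\psi\in\mathbb R$, with*
$$w=\rho^{-m_e-d/4}\sigma^{-m_\psi-d/4},\qquad \mathcal Tu=w^{-1}e^{-iS}\,Tu .$$

**(a)** *A distribution $u$ lies in $I^{m_e,m_\psi}(X,\Lambda)$ if and only if*

- *(i) $A_1\cdots A_nu\in B(w)$ for all $n\ge0$ and all classical $A_i\in\Psi^{1,1}_{\rm sc}$ whose principal symbols vanish on $\Lambda$, and*
- *(ii) $\mathcal Tu\in C^\infty(\bar L)$.*

*Condition (i) alone is equivalent to $u\in I(L,w)$.*

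**(b)** *For all integers $k,l\ge0$, the map $\mathcal T$ induces isomorphisms*
$$\frac{I^{m_e,m_\psi}(X,\Lambda)}{I^{m_e-k,m_\psi-l}(X,\Lambda)}\cong\frac{C^\infty(\bar L)}{\rho^k\sigma^lC^\infty(\bar L)},\qquad \frac{I^{m_e,m_\psi}(X,\Lambda)}{\dot C^\infty(X)}\cong\frac{C^\infty(\bar L)}{\dot C^\infty(\bar L)} .$$

The case $k=l=1$ is (1), with the line bundle trivialized. Our proof does not use (1).

### Examples and remarks

1. On $\mathbb R^d$, the graph of $d\langle x\rangle^\gamma$ is admissible for every $\gamma>0$. For $\gamma<1$ this is a long-range phase. For $\gamma>1$, which includes the Schrödinger phase, the graph reaches $\partial W$ only in the corner, so it defines no sc-Lagrangian.

2. A compact manifold with corners is covered by taking a product-type b-metric and $\mu=\prod\rho_i^{-1}$.

3. The setting is closed under products, with $\mu=(\mu_1^2+\mu_2^2)^{1/2}$. Where $\lambda_1\approx\lambda_2$, cells are comparable to products of cells. So the twisted graph of any symplectomorphism that extends to a diffeomorphism of $W$ is admissible. This includes the conormal bundle of the diagonal, and no blow-up is needed.

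4. The twist by $\alpha$ is needed for a canonical symbol. Translation by $v$ fixes the face $\rho=0$ over $\overline{\mathbb R^d}$ pointwise, yet multiplies $e^{ix\cdot\xi_0}$ by $e^{iv\cdot\xi_0}$. So the map in (1) must depend on a choice. The twist plays the role of the bundle $E$ of [MZ].

## 3. Tools

A function or kernel is *negligible at $p$* if it is $O(h^\infty)$ and supported at bounded distance from $x_p$ in each variable. A *cell operator* at $p$ has the form
$$E=\chi\,e^{\rm W}(x,hD)\,\chi+R,$$
where $e$ is bounded and supported in $Q_p(r_0)$, the superscript denotes Weyl quantization, and $R$ is negligible.

A *net* is a family $(p_j)$ with a bounded number of points in each cell. It splits into finitely many *separated* nets, in which the cells $Q_{p_j}(r_0)$ are disjoint. Over a ball of fixed radius $D$, each dyadic range of $\lambda$ contains boundedly many $p_j$. Hence for every $N$ there is an $N'$ with
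$$\sum_{\operatorname{dist}(x_{p_j},x_q)\le D}w(p_j)\,(\lambda(p_j)+\lambda(q))^{-N'}\le Cw(q)\lambda(q)^{-N}. \tag{3}$$
In particular, $\sum w(p_j)r_j\in\mathcal R(w)$ if the $r_j$ are negligible.

Series $\sum h^lb_l$ with bounded coefficients can be summed asymptotically, uniformly and without enlarging supports. Take $\sum\mathbf 1_{h\le\epsilon_l}h^lb_l$ with $\epsilon_l\downarrow0$ fast enough.

In each chart, $\Psi^m$ is the standard calculus with large parameter $\mu(0)$. We use the following uniform facts from that calculus and the semiclassical one [Sh, §9; Zw; Hö, §18.1; Hi].

- **(C1)** Cell operators are invariant under passage to the coordinates of a nearby cell. If $A\in\Psi^m$, then $h^mAE$ and $h^mEA$ are cell operators. Their symbols have the Moyal expansion and may be taken supported in $\operatorname{supp}e$. In particular, $[A,E]$ is a cell operator when $m=1$.
- **(C2)** For cell operators on a net, $\sum h_j^{-m}E_j\in\Psi^m$, with principal symbol $\sum h_j^{-m}e_j$.
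- **(C3)** For every small $\epsilon$, we have $\mathrm{Id}=\sum E_j$ over a net, with $\operatorname{supp}e_j\subset Q_{p_j}(\epsilon)$.

For (C3), use the operators $\chi_i(x)\beta_{il}(D)\chi$. Here $(\chi_i)$ is a fine uniform partition of unity on $M$, and $(\beta_{il})_l$ is a partition of unity subordinate to balls $|\xi-\xi_{il}|<\epsilon\lambda(0,\xi_{il})$ with bounded overlap.

**Lemma 1.** *(i) If $u\in B(w)$, then $\|Eu\|_{L^2}\le Cw(p)$ for cell operators at $p$. If $R$ is negligible, so is $Ru/w(p)$.*

*(ii) If $(p_j)$ is a net and $\|f_j\|_{L^2}\le C$, then $\sum w(p_j)E_jf_j\in B(w)$.*

*Proof.* (i) Summing the definition of $B(w)$ over dyadic shells gives, for some $N$,
$$\|u\|_{H^{-N}}\le Cw(p)h^{-N}\quad\text{on balls of fixed radius about }x_p. \tag{4}$$
This handles negligible kernels. Let $\beta(\zeta)$ be supported in $|\zeta-\zeta_p|\le\frac12$ and equal to $1$ for $|\zeta-\zeta_p|\le 2r_0$. Then $\chi e^{\rm W}(1-\beta(hD))\chi$ is negligible, and (i) follows from the $L^2$-boundedness of $e^{\rm W}$.

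(ii) Consider the norm defining $B(w)$ at $q$. Only base points at bounded distance from $x_q$ contribute, and boundedly many of these $p_j$ have $\lambda(p_j)\approx\lambda(q)$. For the others, the frequency supports are separated by $c(\lambda(p_j)+\lambda(q))$. Integration by parts gains every power of this quantity, and (3) applies. ∎

Let $E_j'$ have symbol $1$ near $\operatorname{supp}e_j$. Applying Lemma 1 to $Au\equiv\sum E_j'E_jAu$ modulo $\mathcal R(w)$ shows that $\Psi^0$ preserves $B(w)$. The same argument shows that $B(w)$ is unchanged by the replacements in Theorem A(c).

**Lemma 2 (stationary phase).** *Let $\Phi(z,y)$ and $b(z,y)$ be smooth, with $z\in\mathbb R^n$ and $b$ supported in $|z|\le r$. Suppose $\operatorname{Im}\Phi\ge0$, that $\Phi$ and $\partial_z\Phi$ vanish at $z=0$, and that $|\partial_z\Phi|\ge c|z|$ for $|z|\le2r$. Then*
$$J(h,y)=(2\pi h)^{-n/2}\int e^{i\Phi/h}b\,dz$$
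*is smooth up to $h=0$, with Taylor series $\sum h^k(\mathcal D_kb)(0,y)$. The $\mathcal D_k$ are differential operators in $z$, and $\mathcal D_0=\det(\Phi''/i)^{-1/2}$. The estimates are uniform for bounded families.*

*Proof.* The expansion with uniform remainders is [Hö, Theorem 7.7.5], and its coefficients are smooth in $y$. Every derivative of $J$ is polynomially bounded in $1/h$. By interpolation, the expansion may therefore be differentiated in $y$ and $h$. ∎

We also use Lemma 2 when $\partial_z\Phi(0,y)=h\ell(y)$ with $\ell$ real and bounded. In that case, move $e^{i\ell\cdot z}$ into the amplitude.

## 4. Atoms

In this section $p\in L$, and $h$ is small compared with all fixed radii.

**Lemma 3.** *There is an $r_1>0$ with the following property. For each $p$ there is a $t\in\{0,\dots,d\}$ such that, with $\eta=\zeta-\zeta_p-tx$,*
$$L=\{x=F(\eta)\}\ \text{ in }Q_p(r_1),\qquad F=H'+O(h).$$
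*Here $F$ and the real function $H$ are bounded, and $F(0)=0$.*

*Proof.* Let $Z_1$ and $Z_2$ be the $x$- and $\zeta$-blocks of an orthonormal basis of $T_pL$. By (L2),
$$(Z_2-iZ_1)^*(Z_2-iZ_1)=I+i(Z_1^TZ_2-Z_2^TZ_1)=I+O(h).$$
So the polynomial $\det(Z_2-tZ_1)$, of degree at most $d$, has modulus at least $\frac12$ at $t=i$. By Lagrange interpolation, its modulus is at least some $c_d>0$ at one of $0,\dots,d$. The implicit function theorem gives $F$.

Since $d\eta\wedge dx=d\zeta\wedge dx$, we have $d(F\cdot d\eta)=O(h)$. The Poincaré homotopy formula shows that $H(\eta)=\int_0^1F(\theta\eta)\cdot\eta\,d\theta$ works. ∎

A *phase at $p$* consists of a bounded real function $\phi(x,\theta)$ on a fixed ball in $\mathbb R^{d+s}$ and a bounded map $\theta(q)$ on $L\cap Q_p(r)$, with $r$ fixed and $\theta(p)=0$. We require that $\partial_{(x,\theta)}\partial_\theta\phi(0)$ has rank $s$, with smallest singular value uniformly positive, and that
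$$d\phi(x_q,\theta(q))=(\zeta_q,0)+h\ell(q),\qquad \ell=O(1). \tag{5}$$
Then $S(q)=\phi(x_q,\theta(q))/h$ satisfies
$$dS-\alpha|_L=\ell\cdot d(x_q,\theta(q))=O(1). \tag{6}$$

An *atom at $p$* is a half-density
$$v=(2\pi h)^{-s/2}\int e^{i\phi/h}b(x,\theta)\,d\theta\ |dx|^{1/2}.$$
Here $b$ is bounded and supported in a ball about $0$ whose radius is small, depending on the bounds for $L$ and the phase.

The *model phase* is
$$\phi_0(x,\eta)=\zeta_p\cdot x+t|x|^2/2+x\cdot\eta-H(\eta),$$
with $\theta(q)=\eta(q)$ and with $H$ extended to a compactly supported function. Its function $S_0$ satisfies $dS_0-\alpha=h^{-1}(F-H')\cdot d\eta$. The operator
$$Ub=(2\pi h)^{-d/2}\int e^{i\phi_0/h}b(\eta)\,d\eta$$
is unitary on $L^2(\mathbb R^d)$. Regard symbols as functions of $(x,\eta)$. Then
$$UD_{\eta_k}U^{-1}=h^{-1}(\partial_kH(\eta)-x_k)^{\rm W}. \tag{7}$$

Choose $K\ge1$ with $|F(\eta)|\le K|\eta|$. A *model atom of radius $\delta$* is $v=\chi_\delta Ub$, where $b$ is bounded and supported in $|\eta|\le\delta$. The cutoff $\chi_\delta(x)$ equals $1$ for $|x|\le2K\delta$ and vanishes for $|x|\ge3K\delta$. Integration by parts in $\eta$ shows that $Ub-v$ is $O(h^\infty)$ in the Schwartz space.

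**Lemma 4.** *An atom with sufficiently small support is a model atom plus a negligible function.*

*Proof.* We have
$$U^{-1}v(\eta)=(2\pi h)^{-(d+s)/2}\iint e^{i\Phi/h}b\,dx\,d\theta,\qquad \Phi=\phi(x,\theta)-\phi_0(x,\eta).$$
Fix a small $\delta$. If the support of $b$ is small enough, then $|\partial_x\Phi|\ge c\langle\eta\rangle$ for $|\eta|\ge\delta/2$. There the integral is $O(h^\infty)$ in the Schwartz sense.

For $|\eta|\le\delta$, let $q\in L$ have coordinate $\eta$. By (5), $\partial_{(x,\theta)}\Phi=h\ell$ at $(x_q,\theta(q))$. Differentiating this identity in $\eta$ gives
$$\Phi''\,\partial_\eta(x_q,\theta(q))=\binom I0+O(h).$$
The last $s$ rows of $\Phi''$ have rank $s$, uniformly. Together these facts show that $\Phi''$ is uniformly invertible. Lemma 2 gives $U^{-1}v=e^{i(S-S_0)}O(1)$, which is bounded by (6). ∎

**Lemma 5.** *Let $v=\chi_\delta Ub$ be a model atom, let $A\in\Psi^m$, and put $a_0=h^ma$. Modulo a negligible function, $h^mAv=\chi_\delta U\tilde b$, where $\operatorname{supp}\tilde b\subset\operatorname{supp}b$ and*
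$$\tilde b=a_0(H',\eta)\,b+\tfrac hi\big(V+\tfrac12\operatorname{div}V\big)b+O(h^2),\qquad V=-\partial_xa_0(H',\eta)\cdot\partial_\eta . \tag{8}$$

*Proof.* First let $a_0$ be supported in the cell. Metaplectic covariance of Weyl quantization gives
$$U^{-1}a_0^{\rm W}Ub(\eta)=(2\pi h)^{-d}\iint e^{i[x\cdot y+H(\eta)-H(\eta+y)]/h}\,a_0(x,\eta+\tfrac y2)\,b(\eta+y)\,dx\,dy .$$
For $|\eta|\ge2\delta$ this is $O(h^\infty)$ in the Schwartz sense, by integration by parts in $x$.

For the remaining $\eta$, translate $x$ by $\int_0^1H'(\eta+\theta y)\,d\theta$. This vector equals $H'(\eta+y/2)$ up to terms of second order in $y$. The phase becomes $x\cdot y$, and the expansion is $\sum_k\frac1{k!}(ih\,\partial_x\cdot\partial_y)^k$ applied to the amplitude at $x=y=0$. Its first two terms give (8), and all terms are supported in $\operatorname{supp}b$.

In particular, if $\kappa$ is a cutoff equal to $1$ on $Q_p(r_1/2)$, then
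$$v=\chi\kappa^{\rm W}\chi v+\text{negligible}. \tag{9}$$
Operators in $\Psi^m$ preserve negligible functions. So (9) and (C1) reduce general $A$ to the case just treated. ∎

## 5. Iterated regularity

The next proposition is Theorem A(a).

**Proposition 6.** *If $(v_j)$ is a uniform family of atoms at a net $(p_j)$ in $L$, then*
$$u=\sum_jw(p_j)v_j+r,\qquad r\in\mathcal R(w), \tag{10}$$
*belongs to $I(L,w)$. Conversely, for every small $\delta$, each $u\in I(L,w)$ has the form (10) with model atoms of radius $\delta$.*

*Proof.* By Lemma 4 we may assume the $v_j$ are model atoms. By (9) and Lemma 1(ii), the sum (10) lies in $B(w)$. If $A\in\mathcal M$, then
$$a_0(H',\eta)=a_0(F,\eta)+O(h)=O(h).$$
So by (8), $Au$ again has the form (10). Hence $u\in I(L,w)$.

Conversely, let $u\in I(L,w)$. Apply (C3) with $\epsilon\ll\delta$. By Lemma 1(i), negligible kernels contribute only to $\mathcal R(w)$. We therefore discard them, together with all $E_j$ for which $\lambda(p_j)$ is below a large constant.

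Call $j$ *far* if $Q_{p_j}(2\epsilon)$ misses $L$, and *near* otherwise. For near $j$, move $p_j$ to a point of that intersection. Then $e_j$ is supported in $Q_{p_j}(C\epsilon)$. It suffices to treat one separated subnet consisting of indices of one type.

For fixed $G_1,\dots,G_n\in\mathcal M$, commute $E_j$ to the left in $G_1\cdots G_nE_j$. By (C1), the result is a finite sum of cell operators applied after products of the $G_i$. Lemma 1(i) then gives, uniformly in $j$,
$$\|G_1\cdots G_nE_ju\|_{L^2}\le Cw(p_j). \tag{11}$$

*Far indices.* Choose $\kappa_j$ supported in $Q_{p_j}(2\epsilon)$ and equal to $1$ on $Q_{p_j}(3\epsilon/2)$. By (C2),
$$G=\sum_j h_j^{-1}\chi\kappa_j^{\rm W}\chi\in\mathcal M.$$
The operator $G^nE_j-h_j^{-n}E_j$ is negligible. So (11) gives $\|E_ju\|_{L^2}\le C_nw(p_j)h_j^n$ for all $n$. Since $E_j-\chi\kappa_j^{\rm W}\chi E_j$ is negligible, the same bounds hold for derivatives. Thus $E_ju/w(p_j)$ is negligible.

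*Near indices.* Choose $\kappa_j$ supported in $Q_{p_j}(r_1)$ and equal to $1$ on $Q_{p_j}(r_1/2)$. By (C2) and Lemma 3,
$$G_k=\sum_jh_j^{-1}\chi\big(\kappa_j\,(\partial_kH_j-x_k)\big)^{\rm W}\chi\in\mathcal M .$$
Near $\operatorname{supp}e_j$, the operator $G_k$ has the same full symbol as (7). Put $b_j=U_j^{-1}E_ju/w(p_j)$. By (11) and (4), every derivative of $b_j$ is uniformly bounded in $L^2$. Hence $b_j$ is bounded, by Sobolev's lemma.

The symbol $e_j$ is supported in $|\eta|<\delta/4$. So $b_j$ is $O(h^\infty)$ in the Schwartz sense on $|\eta|\ge\delta/2$. Cutting off $b_j$ shows that $E_ju/w(p_j)$ is a model atom plus a negligible function. ∎

## 6. The symbol

A *test family* consists of functions $\psi_q$ and half-densities $f_q$, for $q\in L$. They are defined on a ball of fixed radius about $x_q$, in which $f_q$ has compact support. We require that $\psi_q/\lambda(q)$ and $f_q$ are bounded jointly in $(q,x)$, that $|f_q(x_q)|\ge c$, and that
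$$\psi_q(x_q)=0,\qquad d\psi_q(x_q)=\xi_q,\qquad \operatorname{Im}\psi_q\le-c\lambda(q)\operatorname{dist}(\cdot,x_q)^2 .$$
In this section $Tu(q)=(\lambda(q)/2\pi)^{d/2}\langle u,f_qe^{-i\psi_q}\rangle$ for a test family. Formula (2) is one example.

By (4), shrinking the support of $f_q$ changes $Tu$ by $O(w\lambda^{-\infty})$ when $u\in B(w)$. We may thus assume $|\operatorname{Im}d\psi_q|\ge c\lambda(q)|x-x_q|$ on that support. Then, for real $\xi$,
$$|\xi-d\psi_q(x)|\ge c\big(|\xi-\xi_q|+\lambda(q)|x-x_q|\big). \tag{12}$$

If $r\in\mathcal R(w)$, then $Tr=O(w\lambda^{-\infty})$. This is immediate where $\lambda\le2\mu$. Elsewhere, integrate by parts using (12) with $\xi=0$.

**Lemma 7.** *Let $r_2$ be small, and let $v$ be an atom at $p$ whose support is small compared with $r_2$.*

*(i) Outside $Q_p(r_2/2)$, we have $Tv(q)=O\big((\lambda(p)+\lambda(q))^{-\infty}\big)$.*

*(ii) On $L\cap Q_p(r_2)$, the function $e^{-iS}Tv$ is bounded. For a model atom,*
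$$e^{-iS_0}Tv\sim\sum_kh^kP_kb .$$
*The $P_k$ are differential operators in $\eta$ with bounded coefficients, and*
$$P_0=(h\lambda(q))^{d/2}\,f_q(x_q)\,\det\big(I+(tI-h\psi_q'')H''\big)^{-1/2} \tag{13}$$
*has a bounded inverse. Here $f_q$ is identified with its coefficient against $|dx|^{1/2}$.*

*Proof.* (i) On the support of the amplitude, the point $(x,h^{-1}\partial_x\phi)$ lies in a cell about $p$ of radius much smaller than $r_2$. It therefore lies outside $Q_q(cr_2)$. By (12),
$$|h^{-1}\partial_x\phi-d\psi_q|\ge c'(\lambda(p)+\lambda(q)).$$
Integrate by parts in $x$ [Hö, Theorem 7.7.1]. Derivatives in $q$ cost only powers of $\lambda(q)$.

(ii) Put $z=(x-x_q,\theta-\theta(q))$ and $\Phi=\phi-h\psi_q-hS(q)$. Then $\operatorname{Im}\Phi\ge0$, and at $z=0$ we have $\Phi=0$ and $\partial_z\Phi=h\ell$.

The matrix $\operatorname{Im}\Phi''$ is positive definite in its $x$-block and zero elsewhere. If $\Phi''Z=0$, then $\operatorname{Im}(\bar Z\cdot\Phi''Z)=0$, so $Z$ has no $x$-component. The rank condition on $\phi$ then gives $Z=0$. By compactness, $\Phi''$ is uniformly invertible, and Lemma 2 applies.

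For the model phase,
$$\Phi''=\begin{pmatrix}tI-h\psi_q''&I\\ I&-H''\end{pmatrix},\qquad \det(\Phi''/i)=\det\big(I+(tI-h\psi_q'')H''\big).$$
This gives (13). ∎

### Proof of Theorem A(b)

Proposition 6, Lemma 7, (6) and (3) show that $T$ maps $I(L,w)$ into $\Sigma(L,w)$. Combining them with Lemma 5 gives, for $A\in\Psi^m$,
$$Au\in I(L,w\lambda^m),\qquad T(Au)-a\,Tu\in\Sigma(L,w\lambda^{m-1}). \tag{14}$$

*Surjectivity.* Let $\tau\in\Sigma(L,w)$. For large $\lambda$, take a bounded partition of unity $(\kappa_j)$ on $L$, centred at a net, with $\kappa_j$ supported in $|\eta|<\delta$. The functions $\tau_j=e^{-iS_{0,j}}\kappa_j\tau/w(p_j)$ are bounded. Define
$$b_{j,0}=P_0^{-1}\tau_j,\qquad b_{j,l}=-P_0^{-1}\sum_{k=1}^lP_kb_{j,l-k},\qquad b_j\sim\sum_lh_j^lb_{j,l}.$$
All of these are bounded and supported in $\operatorname{supp}\kappa_j$. So $u=\sum w(p_j)\chi_\delta U_jb_j$ lies in $I(L,w)$. By Lemma 7 and (3), $Tu-\tau=O(w\lambda^{-\infty})$.

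*Injectivity.* Suppose $u\in I(L,w)$ and $Tu\in\Sigma(L,w')$. Use the decomposition constructed in Proposition 6. For a separated subnet of near indices, put $E=\sum E_j\in\Psi^0$.

On $L\cap Q_{p_j}(r_2)$, only the $j$th atom contributes to $T(Eu)$, up to $O(wh^\infty)$. Lemma 7 and (14) give
$$w(p_j)P_0b_j=e^{-iS_0}T(Eu)+O(hw)=e_j\,e^{-iS_0}Tu+O(hw)=O(w'+hw).$$
Thus $u$ has the form (10) for the weight $w'+w/\lambda$. The remainder causes no difficulty, because $\mathcal R(w)=\mathcal R(w/\lambda)$.

Iterating gives $u\in I(L,w'+w\lambda^{-N})$ for every $N$. This proves injectivity of the second map in (b). Taking $w'=w\lambda^{-N}$ for all $N$ proves injectivity of the first. ∎

### Proof of Theorem A(c)

For a test phase $\psi$, consider the map
$$D_\psi:T_qL\to T^*_{x_q}M\otimes\mathbb C,\qquad(\dot x,\dot\xi)\mapsto\dot\xi-\psi_q''\dot x .$$
It is the differential of $\xi-d\psi_q(x)$ at a zero, so it is independent of coordinates. In the model coordinates, $hD_\psi=I+(tI-h\psi_q'')F'$. By Lemma 7, its complexification is uniformly invertible for large $\lambda$.

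The square of $\det D_\psi$ is a $2$-density on both $T_qL$ and $T_{x_q}M$. Its four fourth roots
$$\mathsf k\in\Omega^{1/2}_qL\otimes\Omega^{1/2}_{x_q}M$$
form a $\mathbb Z_4$-covering $\mathcal K$ of $L$. Test phases form a convex set, so continuation identifies the coverings for different $\psi$ canonically near $\lambda=\infty$.

Let $\mathsf M$ be the flat line bundle whose sections are the functions on $\mathcal K$ with $m(i\mathsf k)=i\,m(\mathsf k)$. For Lagrangian $L$ this is the Keller–Maslov bundle: letting $\psi$ become real and transversal turns the argument of $\det(\Phi''/i)^{-1/2}$ into the usual $\frac\pi4\operatorname{sgn}\Phi''$. Define
$$j(u)(q,\mathsf k)=Tu(q)\,\frac{\lambda(q)^{-d/2}\,\mathsf k}{f_q(x_q)} .$$
The factor multiplying $Tu$ is a bounded frame of $\mathcal N$ with bounded inverse. So exactness follows from (b).

The branch of the root in (13) is continuous in $q$ and $\psi$. It therefore selects a sheet of $\mathcal K$ over the cell, independently of $\psi$. On that sheet, a model atom has
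$$j(v)=e^{iS_0}\big(b+O(h)\big)\,|d\eta|^{1/2}. \tag{15}$$
The leading term does not involve the test family. Given two test families, apply Proposition 6 with $\delta$ small enough for both. Then (15) shows that they define the same $j$.

The replacements of $(g,\mu)$ in (c) preserve the operator classes, the spaces and the class of test families. They therefore preserve $j$. ∎

### Proof of Theorem A(d)

The first assertion is (14). For the second, it suffices by (3) to treat model atoms.

The hypothesis gives $a_0(H',\eta)=O(h)$, so $\tilde b=O(h)$ in (8). Differentiating gives $\partial_\eta a_0+H''\partial_xa_0=O(h)$. Therefore
$$V_{a_0}=h(\partial_\eta a_0\cdot\partial_x-\partial_xa_0\cdot\partial_\eta)$$
agrees modulo $O(h^2)$ with the vector field $hV$ on $L$.

Since $dS_0-\alpha=h^{-1}(F-H')\cdot d\eta$,
$$\tfrac1i\mathcal L_{hV}\big(e^{iS_0}b\,|d\eta|^{1/2}\big)=e^{iS_0}\Big[\tfrac hi\big(V+\tfrac12\operatorname{div}V\big)b-(F-H')\cdot\partial_xa_0\;b\Big]|d\eta|^{1/2}.$$
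Also
$$a_0|_L=a_0(H',\eta)+(F-H')\cdot\partial_xa_0+O(h^2).$$
In $(\frac1i\mathcal L_{hV}+a_0)\,j(v)$ the terms containing $F-H'$ cancel, leaving $e^{iS_0}(\tilde b+O(h^2))|d\eta|^{1/2}$. By (15), applied to the bounded amplitude $\tilde b/h$, this is $j(h^mAv)$ to the required order. ∎

## 7. Proof of Theorem B

### The class of [CDS]

Modulo $\dot C^\infty(X)$, elements of $I^{m_e,m_\psi}(X,\Lambda)$ are finite sums of oscillatory integrals over compact $s$-manifolds $Y$ with boundary defining function $\rho_Y$.

Use *logarithmic coordinates* $x=(-\log\rho,x')$ near $\partial X$ and $\theta=(-\log\rho_Y,y')$ near $\partial Y$, and ordinary coordinates elsewhere. After converting scattering densities, the integrals of [CDS, §5.2] read
$$u=\int e^{i\varphi}\,\rho^{-m_e-d/4}\rho_Y^{-m_\psi-d/4}(\rho\rho_Y)^{-(s-\nu)/2}\,b\;d\theta\,|dx|^{1/2},\qquad b\in C^\infty(X\times Y). \tag{16}$$
Here $\varphi\in(\rho\rho_Y)^{-1}C^\infty$ is real, and $\rho\rho_Y\,d\varphi\ne0$ over $\partial Y$. It is clean of excess $\nu$: the set $C_\varphi=\{\rho\rho_Y\partial_\theta\varphi=0\}$ is a neat submanifold of dimension $d+\nu$, cut out cleanly. It parametrizes $\Lambda$ locally through the boundary values of $\lambda_\varphi=(x,\partial_x\varphi):C_\varphi\to W$.

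We use three facts from [CDS].

- **(F1)** Every point of $\Lambda$ has such a parametrization (§3.3; see also [CS]).
- **(F2)** Near the boundary, $\lambda_\varphi$ is smooth of rank $d$, and it pulls $\rho,\sigma$ back to positive smooth multiples of $\rho,\rho_Y$ (§3.2).
- **(F3)** If $b$ vanishes near $\partial C_\varphi$, then $u\in\dot C^\infty(X)$ (§5.1).

By (F3), we may assume $b$ is supported near one point $c\in\partial C_\varphi$.

### Step 1: removing the excess

At $c$, the matrix $\mathsf D=\rho\rho_Y\,\partial_{(x,\theta)}\partial_\theta\varphi$ is the differential of $\rho\rho_Y\partial_\theta\varphi$ along the boundary stratum through $c$. By cleanness and neatness, it has rank $s-\nu$. If $c$ lies over $\partial Y$, the row for $-\log\rho_Y$ equals $\rho\rho_Y\,d\varphi\neq0$.

Choose $s-\nu$ independent rows, including that row when it is present, and split $\theta=(\theta',\theta'')$ accordingly. By dimension, $C_\varphi=\{\rho\rho_Y\partial_{\theta'}\varphi=0\}$ near $c$.

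The $\theta''$-rows of $\mathsf D$ are combinations of the $\theta'$-rows. By symmetry of $\partial_\theta^2\varphi$, the $\theta''$-columns are combinations of the $\theta'$-columns. So the $\theta'$-rows remain independent when the $\theta''$-columns are deleted.

Thus $\varphi(\cdot,\theta'')$ is non-degenerate and parametrizes $\Lambda$. The integral (16) is an integral, over a compact set of $\theta''$, of a smooth family of such integrals with excess $0$ and the same orders. Steps 2–4 are uniform and smooth in $\theta''$, so we assume $\nu=0$. By (F2), $\lambda_\varphi$ is then a local diffeomorphism onto a neat submanifold $\bar L_\varphi$.

### Step 2: the extension $\bar L$ and the function $S$

To construct $\bar L$, take a product neighbourhood of the corner of $W$. Inside the corner, take a tubular neighbourhood of its intersection with $\Lambda$. The two faces of $\Lambda$ are graphs of normal fields $n_1(\sigma,\cdot)$ and $n_2(\rho,\cdot)$ vanishing at $0$. Near the corner, let $\bar L$ be the graph of $n_1+n_2$. Elsewhere, flow $\Lambda$ along an inward vector field, chosen tangent to this graph on the overlap.

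Now let $\bar L$ be any neat extension. It satisfies (L1) by compactness.

Locally, $\bar L$ and $\bar L_\varphi$ are graphs over the same $d$ coordinates of $W$. These include whichever of $\rho,\sigma$ vanish at the point considered. This gives a diffeomorphism $q\mapsto q'$ from $\bar L$ to $\bar L_\varphi$ that is the identity on $\Lambda$. Let $\theta(q)$ be the $Y$-component of $\lambda_\varphi^{-1}(q')$.

By (F2), the function $\rho\sigma\,[d\varphi(x_q,\theta(q))-(\xi_q,0)]$ is smooth on $\bar L$. It vanishes on $\Lambda$, where $q=q'$, so it is divisible by $\rho\sigma$. Hence
$$d\varphi(x_q,\theta(q))=(\xi_q,0)+\ell(q),\qquad \ell\in C^\infty(\bar L). \tag{17}$$

Put $S_\varphi(q)=\varphi(x_q,\theta(q))\in\lambda C^\infty(\bar L)$. Then $dS_\varphi-\alpha|_L=\ell\cdot d(x_q,\theta(q))$ is a smooth b-form, meaning a smooth combination of $d\rho/\rho$, $d\sigma/\sigma$ and smooth forms. Its differential $-\omega|_L$ is also a smooth b-form. This proves (L2), so $L$ is admissible.

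For two phases, $S_\varphi-S_{\tilde\varphi}$ lies in $\lambda C^\infty$, and its derivatives under $\rho\partial_\rho$ and $\sigma\partial_\sigma$ are bounded. Its leading coefficient therefore vanishes on both faces, so it is smooth. A partition of unity now gives a real $S\in\lambda C^\infty(\bar L)$ such that $S-S_\varphi$ is smooth for every $\varphi$.

### Step 3: the integral (16) lies in $I(L,w)$

Decompose $b$ by a lattice partition of unity of small mesh $\epsilon$ in the logarithmic coordinates.

On pieces at distance at least $\epsilon$ from $C_\varphi$, non-degeneracy gives $\rho\rho_Y|\partial_\theta\varphi|\gtrsim\epsilon$. Integration by parts in $\theta$ shows that these pieces are $O((\rho\rho_Y)^\infty)$. Their sum lies in $\dot C^\infty(X)=\mathcal R(w)$.

Apart from finitely many pieces, which are smooth and compactly supported, each remaining piece lies within $C\epsilon$ of $(x_p,\theta(p))$ for some $p\in L$. There $\rho\rho_Y\approx h_p$. By (17), the piece is $w(p)$ times an atom with phase $h_p\varphi$, suitably recentred. The points $p$ form a net, because $q\mapsto(x_q,\theta(q))$ has bounded derivatives on cells. Proposition 6 gives $u\in I(L,w)$.

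### Step 4: $\mathcal Tu$ is smooth

Away from the image of $C_\varphi\cap\operatorname{supp}b$, Step 3 and Lemma 7(i) give $Tu=O(\lambda^{-\infty})$. Such a function is smooth and flat on $\bar L$.

Near that image, put $z=(x,\theta)-(x_q,\theta(q))$ in logarithmic coordinates. Insert a cutoff to small $|z|$ in the integral for $Tu(q)$. The error is again $O(\lambda^{-\infty})$. Indeed, if the mesh in Step 3 is fine enough, every piece meeting the complementary region is either away from $C_\varphi$ or an atom covered by the proof of Lemma 7(i).

Translation by $z$ multiplies $\rho$ and $\rho_Y$ by smooth positive factors. Since $g$ is a product metric near $\partial X$, the remaining integral is
$$w(q)\,e^{iS_\varphi(q)}\,\lambda(q)^{(d+s)/2}\int e^{i\lambda(q)\Phi(z,q)}\,b_1(z,q)\,dz ,$$
where $\Phi$ and $b_1$ are smooth in $z$ and in $q\in\bar L$, up to the boundary. The value $b_1(0,q)$ is a nowhere vanishing smooth multiple of $b(x_q,\theta(q))$.

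At $z=0$ we have $\Phi=0$ and, by (17), $\partial_z\Phi=\rho\sigma\ell$. The Hessian is invertible by the argument of Lemma 7(ii). Apply Lemma 2 and substitute $h=\rho\sigma$. This shows that $\mathcal Tu\in C^\infty(\bar L)$ and
$$\mathcal Tu|_\Lambda=c_\varphi\cdot(b\circ\lambda_\varphi^{-1}), \tag{18}$$
where $c_\varphi$ is smooth, nowhere zero and independent of $b$.

### Step 5: surjectivity and kernels

Let $\tau\in C^\infty(\bar L)$. By (F1) and Step 1, finitely many non-degenerate phases $\varphi_i$ cover $\Lambda$. By (18) and a partition of unity, there are amplitudes $b_{i,0}$ whose integrals sum to some $u_0$ with
$$\tau-\mathcal Tu_0\in\rho\sigma C^\infty(\bar L).$$

Repeat this with both orders lowered by one, keeping the same phases and supports. We obtain amplitudes $(\rho\rho_Y)^nb_{i,n}$ for all $n$. Borel's lemma gives smooth $b_i\sim\sum_n(\rho\rho_Y)^nb_{i,n}$. The resulting $u\in I^{m_e,m_\psi}(X,\Lambda)$ satisfies $\mathcal Tu-\tau\in\dot C^\infty(\bar L)$.

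Now suppose $u\in I(L,w)$ and $\mathcal Tu\in\rho^k\sigma^lC^\infty(\bar L)$. Applying this surjectivity at the lower orders gives $u'\in I^{m_e-k,m_\psi-l}(X,\Lambda)$ with $T(u-u')=O(\lambda^{-\infty})$. By Theorem A(b),
$$u-u'\in\mathcal R(w)=\dot C^\infty(X).$$
So $u\in I^{m_e-k,m_\psi-l}(X,\Lambda)$. Likewise, if $\mathcal Tu$ is flat, then $u\in\dot C^\infty(X)$.

Together with Steps 3 and 4, this proves (b). The case $k=l=0$ proves (a) with condition (i) replaced by $u\in I(L,w)$.

### Step 6: classical test operators suffice

A classical operator in $\Psi^{1,1}_{\rm sc}$ whose principal symbol vanishes on $\Lambda$ belongs to $\mathcal M$, modulo a kernel in $\dot C^\infty(X\times X)$. So $u\in I(L,w)$ implies (i).

Conversely, choose finitely many $f_i\in C^\infty(W)$ generating the ideal of $\bar L$ near $\partial W$. Let $A_i\in\Psi^1$ be classical with principal symbols $\lambda f_i$. Since $\bar L$ is neat, derivatives transversal to it can be taken tangent to $\partial W$. Taylor's formula then writes every $a\in S^1$ with $a|_L=O(1)$ as
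$$a=c_0+\sum_i c_i\,\lambda f_i,\qquad c_i\in S^0.$$
Hence $\mathcal M=\Psi^0+\sum_i\Psi^0A_i$.

Because $[\Psi^1,\Psi^0]\subset\Psi^0$, every product of elements of $\mathcal M$ is a sum of products of the $A_i$ with left coefficients in $\Psi^0$. These coefficients preserve $B(w)$. So (i) implies $u\in I(L,w)$. ∎
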